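# Exact and Efficient Structural Inference in Large VARs with Stochastic Volatility of Unknown Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic volatility can identify the structural shocks of a vector autoregression (VAR). Inference based on this idea usually relies on a volatility model and on enough variation in volatility, and neither is easy to verify. We construct a confidence set that needs neither. If the shocks are sign symmetric, as they are in the standard specifications, the set has at least nominal coverage in every sample. This holds for any number of variables, any autoregressive roots and any volatility process, including a constant one. The guarantee is asymptotically free. When the shock is identified and the shock process is stationary and ergodic, the set coincides to first order with the efficient interval of an oracle who knows the law of volatility. No mixing or Markov condition is used. We prove this for impact responses in a factor VAR whose dimension grows with the sample, and for responses at every fixed horizon in a conventional structural VAR.

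## 1 Introduction

Changes in volatility are now a standard source of identification in structural VARs (Sentana and Fiorentini, 2001; Rigobon, 2003; Lewis, 2021). Chan, Eisenstat and Yu (2022), henceforth CEY, bring the idea to large systems. In their model a few structural shocks drive many variables, and both the shocks and the idiosyncratic errors have log-normal stochastic volatility. They show that the impact responses are identified up to labeling, and they use sign restrictions to supply the labels.

Two difficulties stand between identification and reliable inference. First, identification is weak when variances move little or nearly in proportion, and conventional intervals can then be misleading. Montiel Olea, Plagborg-Møller and Qian (2022) urge that this problem be given priority, and the survey by Lewis (2024) lists it among the key issues. Second, the volatility process is unknown. A likelihood is generally efficient only if its volatility model is right, while a fixed set of moments discards information. The general remedy for the first difficulty, projecting a robust joint region, adds a further loss that grows with the number of parameters.

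We show that under sign symmetry both difficulties can be removed at no first-order cost. Our confidence set is *exact*, meaning that its coverage is at least nominal at every sample size. It is also *adaptive*: for every identified stationary ergodic shock process satisfying moment and information conditions, it attains the efficiency bound of an oracle who knows that process. For impact responses, both statements allow unit roots and a growing number of variables.

The argument has three parts. Splitting the cross-section in two makes the structural residuals exactly sign symmetric, even though the shocks cannot be recovered from the data. The efficient weights can then be learned from the magnitudes of the residuals without disturbing their signs. Finally, ergodicity gives no rate at which these weights converge, and we show that none is needed. A variational inequality shows that our interval is no longer than the oracle's. Exactness and the admissibility of the normal mean then force the two to coincide.

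Our paper is closest to the work on identification-robust inference. Lewis (2022) studies given variance regimes. Lee and Mesters (2024) and Hoesch, Lee and Mesters (2024) develop robust efficient score tests for independent, identically distributed shocks, and Drautzburg and Wright (2023) invert tests of independence. These results are asymptotic and concern systems of fixed dimension. To our knowledge, neither exact inference of efficient length nor attainment of the oracle bound was available for structural responses under latent volatility of unknown law.

Our work also relates to adaptive estimation (Bickel, 1982). Chen and Bickel (2006) attain efficiency in independent component analysis with i.i.d. data. Kawanabe and Müller (2005) study estimating functions for sources with dependent variances, and Mesters and Zwiernik (2024) use reflection symmetry for identification. Adapting through a growing set of moments follows Newey (1988).

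Several other devices are borrowed. Sign randomization goes back to Fisher; see Csáji, Campi and Weyer (2015) for exact confidence regions built from it. Screening nuisance parameters before testing follows Berger and Boos (1994), and pairing the screen with an efficient score follows Chaudhuri and Zivot (2011). Disjoint blocks of variables appear in Anderson and Rubin (1956), and fixed cross-sectional averages in Pesaran (2006).

Section 2 presents the model and Section 3 the confidence set. Section 4 states the main results, Section 5 treats dynamic responses, and Section 6 concludes. Proofs are in the appendices.

## 2 A VAR with Factor Volatility of Unknown Form

Let $y_t$ be $n\times1$ and $x_t=(1,y_{t-1}',\dots,y_{t-p}')'$. Given fixed initial values, consider
$$y_t=Ax_t+Lf_t+u_t,\qquad t=1,\dots,T, \tag{1}$$
where $f_t$ contains $r$ structural shocks and $u_t$ the idiosyncratic errors. The *conventional* structural VAR is the case $u_t=0$, $r=n\ge2$, with $L$ invertible. The target is
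$$\psi=L_{21}/L_{11},$$
the impact response of variable 2 to a first shock that moves variable 1 by one unit.

Split the variables into disjoint blocks $\mathcal A$ and $\mathcal B$, with variables 1 and 2 in $\mathcal B$.

**Assumption 1.** The joint law of the $2T$ vectors $(f_{1t},u_t^{\mathcal A})$ and $(f_{2t},\dots,f_{rt},u_t^{\mathcal B})$ is unchanged when any one of them is multiplied by $-1$.

This holds whenever the shocks and errors are independent and symmetric given their volatility paths. It covers the model of CEY, as well as Student-$t$ errors, random-walk log-volatility, Markov switching, breaks and common volatility factors. It also holds for symmetric GARCH. It excludes skewness and leverage.

Next we reduce the cross-section to a fixed number of aggregates. Let $W_A$ be a nonrandom $n\times r$ matrix whose columns average variables in $\mathcal A$. Let $W_B$ be nonrandom and $n\times(q+1)$, with $q=r+1$. Its first two columns select variables 1 and 2, and the others average the remaining variables in $\mathcal B$. In the conventional VAR no split is needed, and we take $W_A=W_B=I_n$ and $q=n-1$. With $W=(W_A,W_B)$,
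$$W'y_t=\Pi_Tx_t+\eta_t,\qquad \Pi_T=W'A,\qquad \eta_t=W'(Lf_t+u_t).$$

For $\theta=(\beta',\gamma')'\in\mathbb R^{q}\times\mathbb R^{r-1}$, define $\eta_t(\Pi)=W'y_t-\Pi x_t$ and
$$e_t(\theta,\Pi)=\begin{pmatrix}e_{1t}\\e_{2t}\end{pmatrix}=R(\theta)\eta_t(\Pi),\qquad R(\theta)=\begin{pmatrix}(1,\gamma')&0\\0&(-\beta,I_q)\end{pmatrix}.$$
Here $e_{1t}$ is a scalar and $e_{2t}$ is $q\times1$. Write $R_i=\partial R/\partial\theta_i$, a constant matrix. For a square matrix partitioned like $e_t$, $\operatorname{off}(\cdot)$ sets the two diagonal blocks to zero.

A true value $\theta_T$ is one that removes $f_{2t},\dots,f_{rt}$ from $e_{1t}$ and removes $f_{1t}$ from $e_{2t}$. Its first coordinate is $\beta_1=\psi$. We suppose that a true value lies in a known set $\Theta$, which may encode sign restrictions, and that $\Pi_T$ lies in a known bounded set $\mathcal P$.

At the true values, $e_{1t}$ is linear in $(f_{1t},u_t^{\mathcal A})$ and $e_{2t}$ is linear in $(f_{2t},\dots,f_{rt},u_t^{\mathcal B})$. Their signs can therefore be changed separately, however large the idiosyncratic errors are.

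## 3 Construction of the Confidence Set

Fix $\alpha\in(0,1)$, a number $M\ge1$, and a positive integer $K$ with
$$\alpha_K:=\exp(-K)+4K\exp(-K^2/2)<\alpha.$$
Write $[v]=v\min(1,M/|v|)$ for the projection of a vector on the ball of radius $M$. Let $\mathcal N$ be a finite set that comes within $T^{-\log T}$ of every point of $\mathcal P$. Put $T_0=\lceil T/K\rceil$. A bar or "avg" denotes an average over the $N$ dates $T_0+K<t\le T-K$. If there are no such dates, we report the whole line.

For a sequence $e=(e_l)$, consider the functions
$$\varphi(e)=\sin(a_0e_{10})\sin(b_0'e_{20})\prod_{l\ne0}\cos(a_le_{1l})\cos(b_l'e_{2l}),$$
$$\chi(e)=\sin(a_0e_{10})\sin(b_0'e_{20})\prod_{l<0}\cos(a_le_{1l}+b_l'e_{2l}),$$
with rational frequencies, finitely many of them nonzero. Enumerate the two families as $\varphi_j$ and $\chi_j$, so that the $j$-th members involve only $|l|\le j$. Rescale each function so that the suprema of its absolute value and of its absolute first and second partial derivatives sum to at most one.

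Let $\varphi_{jt}$ and $\chi_{jt}$ be their values at $(e_{t+l}(\theta,\Pi))_l$, and put $\varphi_t=(\varphi_{1t},\dots,\varphi_{Kt})'$. The gradient with respect to the argument at lead $l$ is denoted by $\nabla_l$. A candidate $(\theta,\Pi)\in\Theta\times\mathcal P$ is retained if it passes three steps.

**Step 1.** No other coefficient matrix predicts the residuals. For every $\Pi'\in\mathcal N$,
$$\sum_{t=1}^T\left(\frac{[\eta_t(\Pi)]'[(\Pi'-\Pi)x_t]}{4M^2}-\frac{|[(\Pi'-\Pi)x_t]|^2}{32M^2}\right)\le\log|\mathcal N|+K.$$

**Step 2.** Symmetry is not grossly violated: $|\bar\varphi_j|\le K/\sqrt N$ and $|\bar\chi_j|\le K/\sqrt N$ for all $j\le K$.

**Step 3.** An estimated efficient score passes a sign test. From the first $T_0$ dates compute
$$\hat\Sigma=T_0^{-1}\sum_{t\le T_0}[\eta_t(\Pi)][\eta_t(\Pi)]',\qquad \hat H_i=\operatorname{off}\big(R_i\hat\Sigma R'(R\hat\Sigma R')^+\big),$$
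where $R=R(\theta)$ and $+$ denotes the Moore–Penrose inverse. With $\iota$ the first unit vector, let
$$\hat G_{ji}=\operatorname{avg}\,(\nabla_0\varphi_{jt})'\hat H_i[e_t],\qquad \hat V=\operatorname{avg}\,\varphi_t\varphi_t'+I/K,$$
$$w=\hat V^{-1}\hat G(\hat G'\hat V^{-1}\hat G)^+\iota,\qquad S=\sqrt N\,w'\bar\varphi. \tag{2}$$
The candidate passes if $|S|$ is at most the $1-\alpha+\alpha_K$ quantile of $|\sqrt N\operatorname{avg}\,\xi_t^*w'\varphi_t|$. Here the $\xi_t^*$ are independent fair signs and the data are held fixed.

The confidence set $\mathcal C$ consists of the values of $\beta_1$ among the retained candidates.

## 4 Coverage and Efficiency

**Proposition 1 (Exact Coverage).** Under Assumption 1, $P(\psi\in\mathcal C)\ge1-\alpha$ for every $n$ and $T$.

No condition on identification, moments, stationarity or factor strength is involved. Such conditions determine only the length of the set. To study it, let $T\to\infty$ with $r$ fixed, allowing $n$, $A$ and $L$ to vary with $T$.

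Put $s_t=(f_t',u_{1t},u_{2t})'$, or $s_t=f_t$ in the conventional VAR. Write $\eta_t=D_Ts_t+v_t$, where $v_t$ is the contribution of the other idiosyncratic errors.

**Assumption 2.** For some $\nu>4$ and $\delta\in(0,1/4]$:

(a) $(s_t)_{t\in\mathbb Z}$ is a fixed stationary ergodic process, independent of the other idiosyncratic errors, with $Es_ts_t'>0$ and $E|s_t|^\nu<\infty$.

(b) $D_T\to D$. The limit of $W_A'L$ is invertible, and so is the matrix $D_B$ formed by the last $q+1$ rows of $D$.

(c) For some constant $c$, $P(\max_t|x_t|\le T^c)\to1$.

(d) $K\to\infty$, $K\le\log T$, and $K^c\tau_T\to0$ for every $c$, where $\tau_T=\max_t(E|v_t|^\nu)^{1/\nu}$.

(e) $M/T^{1/\nu}\to\infty$ and $M^2(\log|\mathcal N|+\log T)=O(T^{1/2-\delta})$.

Part (c) permits unit roots and cointegration. Part (d) says that the other idiosyncratic errors average out. Part (e) limits the complexity of the dynamics. If $\mathcal P$ is a ball of polynomial radius, one can take $\log|\mathcal N|=O(np\log^2T)$. If in addition its elements have at most $k$ nonzero entries and $np$ is polynomial in $T$, this becomes $O(k\log^2T)$, so $n$ may exceed $T$.

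For the next assumption, let $\Theta$ be a fixed compact set and let $\theta_T$ converge to an interior point $\theta_*$. Define $z_t(\theta)=R(\theta)Ds_t$ and $z_t=z_t(\theta_*)=Bs_t$. The matrix $B=R(\theta_*)D$ is block diagonal, and it is invertible by Assumption 2(b). Put $H_i=\operatorname{off}(R_iDB^{-1})$.

**Assumption 3.**

(a) For $\theta\in\Theta\setminus\{\theta_*\}$, changing the sign of $z_{10}(\theta)$ alone changes the law of $(z_t(\theta))_{t\le0}$.

(b) There is a function $\rho_0$ of the process $z$, with $E|\rho_0|^2(1+|z_0|^2)<\infty$, such that $E\nabla_0F=-EF\rho_0$ for every bounded function $F$ of finitely many $z_t$ with bounded continuous gradient.

(c) With $\rho_t$ the shift of $\rho_0$ and $\ell_{it}=\rho_t'H_iz_t$, the matrix $\mathcal I=E\ell_0\ell_0'$ is nonsingular.

Parts (a) and (c) express global and local identification of the first shock. They do not require the remaining shocks to be identified. Part (b) says that the conditional density of $z_0$ given all other dates has a square-integrable score. Define
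$$\sigma^2=\iota'\mathcal I^{-1}\iota,\qquad Z_T=T^{-1/2}\sum_{t=1}^T\iota'\mathcal I^{-1}\ell_t,$$
and let $c_\alpha$ be the $1-\alpha/2$ standard normal quantile.

**Proposition 2 (Oracle Efficiency).** Under Assumptions 1–3, $Z_T\Rightarrow N(0,\sigma^2)$, and the Hausdorff distance between
$$\sqrt T(\mathcal C-\psi)\qquad\text{and}\qquad[Z_T-c_\alpha\sigma,\;Z_T+c_\alpha\sigma]$$
tends to zero in probability.

In particular, the midpoint of $\mathcal C$ has asymptotic variance $\sigma^2$. The next result shows that knowledge of the volatility process cannot reduce it.

**Proposition 3 (Efficiency Bound).** Under Assumptions 1–3 there are models $P_\lambda$, $\lambda\in\mathbb R$, that differ from the true model $P_0$ only in $L$ and have targets $\psi_\lambda=\psi+\lambda/\sqrt T+o(T^{-1/2})$. The following bounds hold even for procedures that know everything except $\lambda$.

(a) For every sequence of estimators $\hat\psi$ and every $c>0$,
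$$\sup_{J\subset\mathbb R\text{ finite}}\ \liminf_{T}\ \max_{\lambda\in J}P_\lambda\big(\sqrt T|\hat\psi-\psi_\lambda|>c\big)\ge P\big(|N(0,\sigma^2)|>c\big).$$

(b) Suppose a confidence set has asymptotic coverage at least $1-\alpha$ under every $P_\lambda$, and diameter at most $(\kappa+o_P(1))/\sqrt T$ under $P_0$ for a constant $\kappa$. Then $\kappa\ge2c_\alpha\sigma$.

We now specialize to the model of CEY. There the $f_{jt}$ and $u_{it}$ are independent centered Gaussians given their log-variances, which are independent stationary Gaussian AR(1) processes. We take these processes to have uniformly bounded means and variances, with those belonging to $s_t$ not depending on $T$.

**Corollary 1.** In the model of CEY, suppose that:

- each factor log-variance has positive variance and nonzero persistence;
- $n\to\infty$ and $np\le T^{1/2-\delta_0}$ for some $\delta_0>0$;
- $\mathcal P$ is a ball of polynomial radius, and the averaging columns of $W$ have length $O(n^{-1/2})$;
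- Assumptions 2(b) and 2(c) hold, and $\theta_*$ is interior to the compact set $\Theta$;
- no $\theta\in\Theta$ has $(1,\beta')'$ proportional to one of columns $2,\dots,r$ of $D_B$.

Then Propositions 1–3 apply, for large $T$, with $K=\lfloor\log n\rfloor$, $M=T^{\delta_0/4}$ and $\mathcal N$ of minimal size.

The last condition says that $\Theta$ labels the shock, which is the role of sign restrictions. Thus a procedure that never uses the log-normal specification attains the efficiency bound of that specification.

## 5 Dynamic Responses

In the conventional VAR the results extend to any twice continuously differentiable function $\Psi(\theta,A)$. The leading example is an element of $\Phi_l(A)(1,\beta')'$, the response at horizon $l$, where $\Phi_l$ is the $l$-th moving average matrix.

Regard $\mathcal P$ as a set of matrices $A$, and write $e_t=\tilde R(\theta)(y_t-Ax_t)$ with $\tilde R=RW'$. Restrict $\Theta$ so that $\tilde R$ is invertible. Let $g_j$ be a third family of functions, enumerated and scaled as before. They have the form of $\varphi$, with one of the two sines replaced by a cosine. Put $g_t=(g_{1t},\dots,g_{Kt})'$ and $m_t=g_t\otimes x_t$.

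Given a candidate, multiply $e_{1t}$ and $e_{2t}$ by independent fair signs for all $t>T_0$. Regenerate the VAR from date $T_0+1$ with coefficients $A$ and innovations $\tilde R^{-1}e_t^*$. Stars denote the resulting quantities, and $E^*$ is expectation over the signs. Let
$$\hat G_A=-\operatorname{avg}E^*\big((\nabla_0g_t^*\,\tilde R)\otimes x_t^*x_t^{*\prime}\big),\qquad \hat V_A=\operatorname{avg}E^*m_t^*m_t^{*\prime}+I/K,$$
where $\nabla_0g_t^*$ is the $K\times n$ Jacobian.

Compute $w$ by (2) with $\Psi_\theta=\partial\Psi/\partial\theta$ in place of $\iota$. Compute $w_A$ by the same formula from $\hat G_A$, $\hat V_A$ and $\Psi_A=\partial\Psi/\partial\operatorname{vec}(A')$. In Step 3 use
$$S=\sqrt N(w'\bar\varphi+w_A'\bar m),$$
and take the quantile from $|\sqrt N(w'\bar\varphi^*+w_A'\bar m^*)|$. Report the values of $\Psi$ among the retained candidates.

**Proposition 4 (Responses at Any Horizon).** Under Assumption 1 this set has coverage at least $1-\alpha$ for every $T$.

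Suppose also that Assumptions 2 and 3 hold with $A$ and $L$ fixed, that $A$ is stable and interior to $\mathcal P$, that $\sup_tE|\rho_0|^2|z_t|^2<\infty$, and that $\Psi$ has nonzero gradient at the truth. Let $\tilde x_t$ be the stationary version of $x_t$, and put $\ell_t^A=-(\tilde R'\rho_t)\otimes\tilde x_t$ and $\mathcal I_A=E\ell_0^A\ell_0^{A\prime}$. Then the conclusions of Propositions 2 and 3 hold for $\Psi$, with $P_\lambda$ changing both $A$ and $L$, and with
$$Z_T=T^{-1/2}\sum_t\big(\Psi_\theta'\mathcal I^{-1}\ell_t+\Psi_A'\mathcal I_A^{-1}\ell_t^A\big),\qquad \sigma^2=\Psi_\theta'\mathcal I^{-1}\Psi_\theta+\Psi_A'\mathcal I_A^{-1}\Psi_A.$$

## 6 Concluding Remarks

With sign-symmetric shocks, one confidence set can be valid in every sample, whether or not the shock is identified, and also efficient for every regular stationary ergodic volatility process.

The results have limits. Efficiency is pointwise in the shock law, and we claim no optimality under weak identification. In the large factor model it is proved for impact responses only, and dense dynamics require $np$ to grow more slowly than $\sqrt T$. The set is defined by a search over parameters for which we have not given a fast algorithm, and we have not studied its length in small samples. These questions, and the treatment of skewness and leverage, are left for future work.

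## Appendix A: Proofs of Propositions

By Assumption 1 we may enlarge the probability space and write the two vectors of date $t$ as $\xi_{1t}$ and $\xi_{2t}$ times vectors measurable with respect to a $\sigma$-field $\mathcal M$. The $\xi$'s are independent fair signs, independent of $\mathcal M$. Given $\mathcal M$, $x_t$ depends only on earlier signs. If we also condition on all the products $\xi_{1t}\xi_{2t}$, then $\eta_t$ is the fair sign $\xi_{1t}$ times a fixed vector.

Under either conditioning, suppose that $X_t$ is a fair sign of date $t$ times a predictable variable, and that $|X_t|\le c_t$ with $c_t$ predictable. Since $\cosh x\le\exp(x^2/2)$, Markov's inequality gives
$$P\Big(\sum X_t>\tfrac12\sum c_t^2+x\Big)\le\exp(-x). \tag{A.1}$$

A superscript $\circ$ denotes evaluation at the true values. Put $\hat\sigma^2=\operatorname{avg}(w'\varphi_t)^2$. We begin with six lemmas.

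**Lemma 1.** Under Assumption 1, the true values pass Steps 1 and 2 with probability at least $1-\alpha_K$. Given $\mathcal M$ and the signs up to $T_0$, the quantities $w^\circ$ and $\hat\sigma^\circ$ are fixed, and $|S^\circ|$ has the reference distribution of Step 3.

**Proof.** For Step 1, apply (A.1) with $c_t=|[(\Pi'-\Pi_T)x_t]|/(4M)$ and sum over $\Pi'\in\mathcal N$. The failure probability is at most $\exp(-K)$.

Each $\varphi_{jt}^\circ$ and $\chi_{jt}^\circ$ is $\xi_{1t}\xi_{2t}$ times a predictable variable bounded by one. Multiply it by $\pm K/\sqrt N$ and take $x=K^2/2$. This bounds the failure probability of Step 2 by $4K\exp(-K^2/2)$.

The matrix $\hat H_i^\circ$ depends only on dates up to $T_0$. Because it is off-diagonal, $(\nabla_0\varphi_{jt})'\hat H_i[e_t]$ is unchanged by every later sign change. So is $\varphi_t\varphi_t'$. Hence $w^\circ$ is fixed, and $w^{\circ\prime}\varphi_t^\circ$ is $\xi_{1t}\xi_{2t}$ times a fixed number. ∎

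The remaining lemmas use Assumptions 1–3. We write $\tilde O(a)$ for $K^cO_P(a)$ with some constant $c$, uniformly over the stated candidates and over $j\le K$. Suprema are understood in outer probability, and $C$ is a generic constant. Put
$$\Lambda=\log|\mathcal N|+\log T,\qquad \varpi=\tau_T+T^{-\delta},\qquad U=\{\theta\in\Theta:|\theta-\theta_T|\le K^2/\sqrt T\}.$$
Then $\tilde O(\varpi)=o_P(1)$. Also $T^{-1}\sum|\eta_t|^2=O_P(1)$, and $\max_t|\eta_t|=O_P(T^{1/\nu})=o_P(M)$.

**Lemma 2.** Let $d_t=(\Pi_T-\Pi)x_t$. Uniformly over $\theta\in\Theta$ and over $\Pi$ passing Step 1,
$$\sum_t|[d_t]|^2=O_P(M^2\Lambda),\qquad \bar\varphi_j(\theta,\Pi)-\bar\varphi_j(\theta,\Pi_T)=\tilde O(T^{-1/2-\delta}).$$
The second statement also holds for $\bar\chi_j$.

**Proof.** Work on the event where $\max|\eta_t|\le M/4$ and $\max|x_t|\le T^c$. Moving $\Pi$ or $\Pi'$ by $T^{-\log T}$ changes each sum below by $o(1)$. We may therefore take $\Pi\in\mathcal N$ and $\Pi'=\Pi_T$, after adding one to the threshold in Step 1.

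Write $[\eta_t+d_t]'[d_t]=P_t+Q_t$, where
$$P_t=\tfrac12([d_t+\eta_t]+[d_t-\eta_t])'[d_t],\qquad Q_t=\tfrac12([d_t+\eta_t]-[d_t-\eta_t])'[d_t].$$
If $|d_t|\le M/2$, then $P_t=|d_t|^2$. Otherwise $|[d_t\pm\eta_t]-[d_t]|\le M/4\le|[d_t]|/2$. In both cases $P_t\ge|[d_t]|^2/2$.

The term $Q_t$ is odd in $\eta_t$ and bounded by $M|[d_t]|$. By (A.1), with probability at least $1-1/T$,
$$-\frac{\sum Q_t}{4M^2}\le\frac{\sum|[d_t]|^2}{32M^2}+\Lambda\qquad\text{for all }\Pi\in\mathcal N.$$
The sum in Step 1 is then at least $\sum|[d_t]|^2/(16M^2)-\Lambda$. Its threshold is at most $\Lambda+1$, which proves the first claim.

It follows that $|d_t|>M$ at only $O_P(\Lambda)$ dates. Replacing $d_t$ by $[d_t]$ thus changes $N\bar\varphi_j$ by $O_P(K\Lambda)$. Taylor's theorem gives
$$N\{\bar\varphi_j(\theta,\Pi)-\bar\varphi_j(\theta,\Pi_T)\}=\sum_tG_t(\theta)'[d_t]+\tilde O(M^2\Lambda),$$
where $G_t(\theta)$ is the gradient of $N\bar\varphi_j(\theta,\Pi_T)$ with respect to $\eta_t$, and $|G_t|\le C$.

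For every $\theta$, each test function is unchanged when any one $\eta_t$ changes sign. So $G_t$ is odd in $\eta_t$ and even in the other dates. Apply (A.1) with a union bound over $\Pi\in\mathcal N$, $j\le K$, both signs, and a $T^{-2}$-net of $\Theta$. This gives $|\sum G_t'[d_t]|\le C\sum|[d_t]|^2+C\Lambda$ with probability tending to one. Moving $\theta$ off the net costs $O(M^2/T)$. Assumption 2(e) completes the proof, which is the same for $\chi_j$. ∎

**Lemma 3.** Uniformly over $\Pi$ passing Step 1:

(a) for $\theta\in U$, $\hat G=\hat G^\circ+\tilde O(\varpi)$ and $\hat V=\hat V^\circ+\tilde O(\varpi)$;

(b) for $\theta\in\Theta$, with $\vartheta=\theta-\theta_T$,
$$\bar\varphi_j(\theta,\Pi)=\bar\varphi_j^\circ+(\hat G^\circ\vartheta)_j+\tilde O(\varpi)(|\vartheta|+T^{-1/2})+O_P(|\vartheta|^2).$$

**Proof.** With probability tending to one, $|[\eta_t(\Pi)]-D_Ts_t|\le|v_t|+2|[d_t]|$ for all $t$. By Lemma 2 and Cauchy–Schwarz, $\hat\Sigma=D_T\Sigma_sD_T'+\tilde O(\varpi)$. Here $\Sigma_s=T_0^{-1}\sum_{t\le T_0}s_ts_t'$ has a positive definite limit. Let $B_T=R(\theta_T)D_T$, which tends to $B$. The matrix $\Sigma_s$ cancels in the formula for $\hat H_i$, so on $U$
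$$\hat H_i=\operatorname{off}(R_iD_TB_T^{-1})+\tilde O(\varpi). \tag{A.2}$$
Relative to the true values, $[e_t]$, $\varphi_{jt}$ and $\nabla_0\varphi_{jt}$ each change by at most $C\sum_{|l|\le K}(|[d_{t+l}]|+|\vartheta||\eta_{t+l}|)$. Cauchy–Schwarz now gives (a).

For (b), Lemma 2 reduces the problem to $\Pi=\Pi_T$. The second derivatives of $\bar\varphi_j$ in $\theta$ are bounded by $CN^{-1}\sum|\eta_t|^2$. At the true values $\eta_t=D_TB_T^{-1}e_t+O(|v_t|)$, so
$$\frac{\partial\bar\varphi_j}{\partial\theta_i}=\sum_{|l|\le K}\operatorname{avg}\,(\nabla_l\varphi_{jt})'R_iD_TB_T^{-1}e_{t+l}+O_P(\tau_T).$$
Block $(a,b)$ of the matrix contributes an $\mathcal M$-measurable variable times $\xi_{1t}\xi_{2t}\xi_{a,t+l}\xi_{b,t+l}$. When $l=0$ and $a\ne b$, this product is one, and by (A.2) these terms sum to $\hat G_{ji}^\circ+\tilde O(\varpi)$. In every other case the products have mean zero and are orthogonal across $t$. Each such average has second moment $O(1/T)$, and there are $O(K^2)$ of them in all. ∎

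**Lemma 4.** Each $\ell_{i0}$ lies in the closed span of the $\varphi_j(z)$ in $L^2$. For fixed $j$, $\hat G_{ji}^\circ\to-E\varphi_j(z)\ell_{i0}$ in probability. Moreover,
$$\hat G^{\circ\prime}(\hat V^\circ)^{-1}\hat G^\circ\ge\mathcal I-o_P(1).$$

**Proof.** The score is unique, so it inherits the symmetry of $z$. Its block $a$ is odd in $z_{a0}$ and even in every other block. Hence $\ell_{i0}$ is odd in both $z_{10}$ and $z_{20}$, and even in every other block.

Trigonometric polynomials with rational frequencies in finitely many coordinates are dense in $L^2$. Project them on the subspace with this symmetry. The projection is a signed average over sign changes, and it maps each complex exponential to a multiple of some $\varphi_j$. This proves the first claim.

If $\operatorname{tr}H=0$, applying Assumption 3(b) to smooth cutoffs of the components of $FHz_0$ gives
$$E(\nabla_0F)'Hz_0=-EF\rho_0'Hz_0. \tag{A.3}$$
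We have $\max_tE|e_t^\circ-z_t|^2\to0$. So (A.2), (A.3) and the ergodic theorem give the limit of $\hat G_{ji}^\circ$. Likewise $\hat V_{jk}^\circ\to E\varphi_j\varphi_k$ for fixed $j$ and $k$.

Let $Q$ be a fixed matrix, padded with zero rows. Completing the square gives
$$\hat G^{\circ\prime}(\hat V^\circ)^{-1}\hat G^\circ\ge-Q'\hat G^\circ-\hat G^{\circ\prime}Q-Q'\hat V^\circ Q.$$
The right side tends to $\mathcal I-E(\ell_0-Q'\varphi)(\ell_0-Q'\varphi)'$. By the first claim, the last term can be made arbitrarily small. ∎

**Lemma 5.** With probability tending to one, every candidate passing Steps 1 and 2 has $\theta\in U$.

**Proof.** For fixed $j$, $\bar\chi_j(\theta,\Pi)\to E\chi_j(z(\theta))$ uniformly over $\theta$ and over $\Pi$ passing Step 1. This follows from Lemma 2, the ergodic theorem, and the $O_P(1)$ Lipschitz constant in $\theta$.

The law of $z(\theta)$ is unchanged when a whole vector $z_l(\theta)$ changes sign. Its characteristic function on dates $l\le0$ is therefore $E\prod_l\cos(a_lz_{1l}+b_l'z_{2l})$. Changing the sign of $z_{10}$ alters this by a nonzero multiple of $E\chi(z(\theta))$. By Assumption 3(a), some $E\chi_j(z(\theta))$ is nonzero at each $\theta\ne\theta_*$. Compactness and Step 2 then give $\vartheta=o_P(1)$ uniformly over passing candidates.

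By Lemma 4 and Assumption 3(c), the matrix $(E\varphi_j\ell_0')_{j\le j_0}$ has full column rank for some fixed $j_0$. Apply Lemma 3(b) and Step 2 to these $j_0$ functions. We get $|\vartheta|\le O_P(K/\sqrt T)+o_P(1)|\vartheta|$, so $|\vartheta|=O_P(K/\sqrt T)$. ∎

Now define
$$h=\mathcal I^{-1}\iota/\sigma^2,\qquad H=\sum_ih_iH_i,\qquad \mathcal E_\lambda=\exp(-\lambda H/\sqrt T),\qquad z_t^\lambda=\mathcal E_\lambda z_t.$$
Let $P_\lambda$ be the model obtained by replacing $s_t$ in (1) with $B^{-1}z_t^\lambda$. We regard it as the law of $(z_t^\lambda)_{1\le t\le T}$ together with the other idiosyncratic errors. The data are a fixed function of these variables.

**Lemma 6.**

(a) $P_\lambda$ is model (1) with only $L$ changed. Its true value is $\theta_T+\lambda h/\sqrt T+o(T^{-1/2})$.

(b) $Z_T\Rightarrow N(0,\sigma^2)$. There is a function $\Gamma$ of $z_1,\dots,z_T$ such that, under $P_0$,
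$$\Gamma=Z_T/\sigma^2+o_P(1),\qquad \log\frac{dP_\lambda}{dP_0}=\lambda\Gamma-\frac{\lambda^2}{2\sigma^2}+o_P(1).$$
In particular, $P_\lambda$ and $P_0$ are mutually contiguous.

**Proof.** (a) We have $B^{-1}HB=B^{-1}\sum h_i\operatorname{off}(R_iD)$. Its columns for $u_{1t}$ and $u_{2t}$ vanish, because these errors do not enter the averages over $\mathcal A$. The transformation therefore mixes the factors and adds multiples of them to $u_{1t}$ and $u_{2t}$. This is a change in $L$.

The new true value solves $\operatorname{off}(R(\theta)D_TB^{-1}\mathcal E_\lambda B)=0$. These are $q+r-1$ linear equations in $\vartheta$, of the form
$$\sum_i\vartheta_i(H_iB+o(1))=\lambda T^{-1/2}(HB+o(1)).$$
The $H_i$ are linearly independent because $\mathcal I$ is nonsingular. This proves (a).

(b) Put $\zeta_t=h'\ell_t$ and $\Delta=T^{-1/2}\sum\zeta_t=Z_T/\sigma^2$. By symmetry the $\zeta_t$ are stationary ergodic martingale differences, and their variance is $\sigma^{-2}$. The martingale central limit theorem gives the limit of $Z_T$.

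The other idiosyncratic errors are independent of $z$ and drop out of the likelihood ratio. Let $F$ be a smooth, compactly supported function of $T$ dates. Since $H$ commutes with $\mathcal E_\mu$, applying (A.3) at each date gives
$$EF(z^\lambda)-EF(z)=\int_0^\lambda E\{F(z^\mu)\Delta\}\,d\mu. \tag{A.4}$$
Both sides integrate $F$ against finite signed measures, so (A.4) holds for all bounded measurable $F$.

Let $\phi$ be a finite linear combination of the $\varphi_j$. Put $\Gamma^\phi=T^{-1/2}\sum\phi_t$, summing over windows inside the sample. Uniformly for bounded $\mu$, in $L^1$,
$$\Gamma^\phi(z^\mu)-\Gamma^\phi(z)=-\frac\mu T\sum_t\sum_l(\nabla_l\phi_t)'Hz_{t+l}+o(1)=\mu E\phi\zeta_0+o(1).$$
The last step uses the ergodic theorem, (A.3) for $l=0$, and symmetry for $l\ne0$. By orthogonality, $E(\Gamma^\phi(z)-\Delta)^2\to E(\phi-\zeta_0)^2$. Using Lemma 4, let $\phi$ approach $\zeta_0$ slowly enough as $T$ grows. We obtain $\Gamma$ with
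$$E|\Gamma(z^\mu)-\Delta-\mu/\sigma^2|\to0\quad\text{uniformly for bounded }\mu. \tag{A.5}$$

Fix $b>0$. For measurable $|F|\le1$, put $F_\mu=F\,1\{|\Gamma|\le b\}\exp(-\mu\Gamma+\mu^2/(2\sigma^2))$. This is continuously differentiable in $\mu$ in the supremum norm. So (A.4) and the product rule give
$$EF_\lambda(z^\lambda)-EF_0(z)=\int_0^\lambda E\big\{F_\mu(z^\mu)\big(\Delta-\Gamma(z^\mu)+\mu/\sigma^2\big)\big\}\,d\mu.$$
By (A.5) this tends to zero uniformly in $F$. Thus $\exp(-\lambda\Gamma+\lambda^2/(2\sigma^2))\,dP_\lambda-dP_0$ tends to zero in total variation on $\{|\Gamma|\le b\}$. Since $\Gamma$ is tight under $P_0$ and $b$ is arbitrary, the expansion follows. Le Cam's first lemma gives contiguity. ∎

**Proof of Proposition 1.** By Lemma 1, the true values fail Step 3 with probability at most $\alpha-\alpha_K$. They fail an earlier step with probability at most $\alpha_K$. ∎

**Proof of Proposition 2.** *Linearization.* By Lemma 4, $w^{\circ\prime}\hat G^\circ=\iota'$ with probability tending to one, and
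$$(\hat\sigma^\circ)^2\le w^{\circ\prime}\hat V^\circ w^\circ\le\sigma^2+o_P(1). \tag{A.6}$$
Consider $\theta\in U$ and $\Pi$ passing Step 1. We have $\|\hat V^{-1}\|\le K$ and $\|\hat G\|=\tilde O(1)$. Lemmas 3 and 4 then give $w=w^\circ+\tilde O(\varpi)$, $w^\circ=\tilde O(1)$ and $\sqrt N\bar\varphi=\tilde O(1)$. Hence, uniformly,
$$S=S^\circ+\sqrt N(\beta_1-\psi)+o_P(1),\qquad \hat\sigma=\hat\sigma^\circ+o_P(1). \tag{A.7}$$

The reference sum in Step 3 has variance $\hat\sigma^2$ and independent terms of size $\tilde O(T^{-1/2})$. Along any sequence where the variance converges and the terms vanish, it converges to a normal law, possibly degenerate. Its critical value is therefore $c_\alpha\hat\sigma^\circ+o_P(1)$, uniformly.

*Center and length.* We show that $-S^\circ=Z_T+o_P(1)$ and $\hat\sigma^\circ\to\sigma$. By Lemma 1 and (A.6), the triple $(-S^\circ,\sigma^2\Gamma,\hat\sigma^\circ)$ is tight. Let $(X,Z,\bar\sigma)$ be any subsequential limit under $P_0$, so that $\bar\sigma\le\sigma$.

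By Le Cam's third lemma, the limit under $P_\lambda$ is this law reweighted by $\exp((\lambda Z-\lambda^2/2)/\sigma^2)$. Under the reweighted law $Z\sim N(\lambda,\sigma^2)$, and the conditional law of $X$ given $Z$ does not depend on $\lambda$.

Now evaluate $S$ and $\hat\sigma$ at the true values of $P_\lambda$. By (A.7), contiguity and $h_1=1$, they converge in law under $P_\lambda$ to $\lambda-X$ and $\bar\sigma$. Lemma 1, applied to $P_\lambda$, gives
$$E_\lambda S^2\,1\{\hat\sigma\le\sigma+1\}=E_\lambda\hat\sigma^2\,1\{\hat\sigma\le\sigma+1\}.$$
By Fatou's lemma,
$$E_\lambda(X-\lambda)^2\le E_\lambda\bar\sigma^2\le\sigma^2\qquad\text{for all }\lambda. \tag{A.8}$$

By Jensen's inequality and the parallelogram identity, the estimator $(E(X\mid Z)+Z)/2$ of $\lambda$ has risk at most $\sigma^2-E_\lambda(X-Z)^2/4$. But $Z$ is admissible for a scalar normal mean under squared error loss (Blyth, 1951). Hence $X=Z$ almost surely. Then (A.8) forces $\bar\sigma=\sigma$. The subsequence was arbitrary, so the claim follows.

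*Conclusion.* By Lemma 5, (A.7) and $N/T\to1$, every point of $\sqrt T(\mathcal C-\psi)$ lies within $c_\alpha\sigma+o_P(1)$ of $Z_T$.

Conversely, fix $\lambda$. The true values of $P_\lambda$ pass Steps 1 and 2 with $P_\lambda$-probability tending to one, and by contiguity the same holds under $P_0$. By (A.7) they pass Step 3 whenever $|\lambda-Z_T|\le c_\alpha\sigma-o_P(1)$. Since $Z_T$ is tight, letting $\lambda$ range over a fine finite grid gives the other half of the Hausdorff convergence. ∎

**Proof of Proposition 3.** By Lemma 6, the family $P_\lambda$ is locally asymptotically normal with information $\sigma^{-2}$, and $\sqrt T(\psi_\lambda-\psi)\to\lambda$. For such a family, the local asymptotic minimax risk under any subconvex loss is at least the expected loss of $N(0,\sigma^2)$ (van der Vaart and Wellner, 1996, Theorem 3.11.5). The loss $1\{|x|>c\}$ gives (a).

For (b), contiguity extends the diameter bound to each $P_\lambda$. The midpoint of the set then errs by more than $(\kappa/2+\varepsilon)/\sqrt T$ with limiting probability at most $\alpha$. Apply (a) and let $\varepsilon\to0$. ∎

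**Proof of Corollary 1.** Assumptions 1 and 2(a) hold with every $\nu$. The Marcinkiewicz–Zygmund inequality gives $\tau_T=O(n^{-1/2})$, hence 2(d). Part 2(e) holds with $\nu>4/\delta_0$ and $\delta=\delta_0/4$.

Let $\Omega_t$ be the diagonal variance of $s_t$ given the volatilities. Gaussian integration by parts gives Assumption 3(b) with $\rho_0=-(B')^{-1}E(\Omega_0^{-1}s_0\mid z)$.

Write $E(\Omega_0\mid s_t,\,t<0)=\operatorname{diag}(\omega_k)$. The $\omega_k$ are positive and independent. For a factor, $\omega_k$ is nonconstant because $\operatorname{Cov}(s_{k0}^2,s_{k,-1}^2)\ne0$. Hence $\omega_j/\omega_k$ is nonconstant whenever $j$ is a factor and $k\ne j$.

For 3(a), suppose the sign change preserves the law at $\theta$. Write $z_{1t}(\theta)=a's_t$ and $z_{2t}(\theta)=Qs_t$. Here $a\ne0$ is supported on the factors, and $\ker Q$ is spanned by $b=D_B^{-1}(1,\beta')'$. Zero unconditional correlation gives $(E\Omega_0)a\propto b$, so $a'b\ne0$. Thus $z_t(\theta)$ is an invertible function of $s_t$.

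Zero correlation given the past now gives $\operatorname{diag}(\omega_k)a\propto b$ almost surely. So $a$ and $b$ are supported on a single factor. By the labeling condition it is the first, and then $\theta=\theta_*$.

For 3(c), suppose $h'\ell_0=0$ for some $h=(h_\beta',h_\gamma')'$, and put $J=B^{-1}(\sum h_iH_i)B$. Apply (A.3) to cutoffs of $s_{10}s_{k0}$ times smooth bounded functions of the past. This gives $J_{1k}\omega_k+J_{k1}\omega_1=0$ for all $k\ne1$, so $J=0$. Equivalently, $\sum h_i\operatorname{off}(R_iD)=0$.

The first column of this equation gives $h_\beta(D_B)_{11}=0$. Here $(D_B)_{11}\ne0$, since the first column of $D_B$ is a nonzero multiple of $(1,\beta_*')'$. The first row gives $(0,h_\gamma')\propto(1,\gamma_*')$. Hence $h=0$. ∎

## Appendix B: Technical Details on Dynamic Responses

**Proof of Proposition 4.** *Coverage.* At the true values, both weight vectors are fixed given $\mathcal M$ and the signs up to $T_0$. The observed sample has the conditional law of the regenerated one. So Lemma 1 holds with $\hat\sigma^2$ defined as the $E^*$-variance of the reference sum, and coverage follows.

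*Localization.* Write $A_0$ for the true coefficients. By stability, $\max|x_t|=o_P(M)$ and $T^{-1}\sum x_tx_t'$ has a positive definite limit. Since $|[cv]|$ is nondecreasing in $c\ge0$, with probability tending to one
$$\sum|[d_t]|^2\ge C^{-1}T\min(|A-A_0|^2,1).$$
By Lemmas 2 and 5, all candidates passing Steps 1 and 2 lie within $O_P(r_T)$ of the truth, where $r_T=T^{-1/4-\delta/2}$. Note that $\sqrt Tr_T^2=T^{-\delta}$.

*Concentration.* These candidates are uniformly stable. For a suitable $\varrho<1$, put
$$X_t=1+\sum_{0\le l<t}\varrho^l(|\eta_{t-l}|+|x_{t-l}|).$$
Then $T^{-1}\sum X_t^4=O_P(1)$. For all signs, $x_t^*$, $e_t^*$ and their parameter derivatives are bounded by $CX_t$. Changing a sign at date $t'<t$ moves $x_t^*$ by at most $C\varrho^{t-t'}X_{t'}$.

Consider an average of $x_t^*x_{t+l}^{*\prime}$ or $x_t^*e_{t+l}^{*\prime}$, $|l|\le K$, with bounded weights that depend on signs within $K$ dates of $t$. By the Efron–Stein inequality its $E^*$-variance is at most
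$$CK^cT^{-2}\sum X_t^4=\tilde O(1/T). \tag{B.1}$$
At the true values, the observed average is therefore within $\tilde O(T^{-1/2})$ of its $E^*$-mean.

*Linearization.* At the truth, the derivative of $\bar m$ in $\operatorname{vec}(A')$ is
$$-\sum_l\operatorname{avg}\,(\nabla_lg_t\,\tilde R)\otimes x_tx_{t+l}'.$$
For $l\ne0$, a summand is reversed by changing both signs at date $\max(t,t+l)$, so its $E^*$-mean is zero. For $l=0$ the mean is $\hat G_A^\circ$. Each summand of the derivative in $\theta$ is reversed by changing both signs at date $t$. Second derivatives are bounded by $CT^{-1}\sum X_t^3$. Hence
$$\sqrt N\bar m=\sqrt N\bar m^\circ+\sqrt N\hat G_A^\circ\operatorname{vec}(A-A_0)'+\tilde O(T^{-\delta}),$$
where the transpose is taken before vectorizing. By orthogonality, $\sqrt N\bar m^\circ=\tilde O(1)$.

By (B.1), ergodicity and integration by parts, fixed entries of $\hat G_A^\circ$ and $\hat V_A^\circ$ tend to those of $-Em_0\ell_0^{A\prime}$ and $Em_0m_0'$, computed with $\tilde x_0$. Each component of $\rho_0$ has the symmetry of a function $g_j$. Apply the density argument of Lemma 4 to the finite, sign-invariant measure $(1+\sum_{l>0}\varrho^l|z_{-l}|^2)\,dP$. It shows that the components of $\ell_0^A$ lie in the closed span of those of the $g_j\tilde x_0$.

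The matrix $\mathcal I_A$ is nonsingular, because $E\ell_0^A(z_0\otimes\tilde x_0)'=\tilde R'\otimes E\tilde x_0\tilde x_0'$ is. Completing the square as in Lemma 4 gives
$$\hat G_A^{\circ\prime}(\hat V_A^\circ)^{-1}\hat G_A^\circ\ge\mathcal I_A-o_P(1).$$

Over the candidates, $\hat G_A$, $\hat V_A$ and hence $w_A$ vary by $\tilde O(r_T)$, while $\sqrt N\bar m=\tilde O(\sqrt Tr_T)$. Together with Lemma 3, this proves (A.7) with $\Psi(\theta,A)-\Psi^\circ$ in place of $\beta_1-\psi$. The two parts of the reference sum are orthogonal, so (A.6) holds with the new $\sigma^2$.

The reference sum is a martingale in the artificial signs. By (B.1), its conditional variances add up to $\hat\sigma^2+\tilde O(T^{-1/2})$. The fourth moments of its terms add up to $\tilde O(1/T)$. The martingale central limit theorem again gives the critical value $c_\alpha\hat\sigma^\circ+o_P(1)$, uniformly.

*Local models.* Put $h=\mathcal I^{-1}\Psi_\theta/\sigma^2$ and $h_A=\operatorname{vec}(\dot A')=\mathcal I_A^{-1}\Psi_A/\sigma^2$. Under $P_\lambda$, transform the shocks as in Lemma 6 and use the coefficients $A_0+\lambda\dot A/\sqrt T$. The target moves by $\lambda/\sqrt T+o(T^{-1/2})$. The summand $\zeta_t=h'\ell_t+h_A'\ell_t^A$ has variance $\sigma^{-2}$, and we keep $\Delta=T^{-1/2}\sum\zeta_t$.

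Let $x_t^\mu$ be the regressors under $P_\mu$. Raising $\mu$ has the same first-order effect on the data as moving each $z_t$ in the direction $T^{-1/2}(\mathcal E_\mu^{-1}\tilde R\dot Ax_t^\mu-Hz_t)$. This field has zero divergence in $z_t$. So (A.4) holds for functions of the data, with $\Delta$ replaced by
$$\Delta^\mu=T^{-1/2}\sum_t\rho_t'(Hz_t-\mathcal E_\mu^{-1}\tilde R\dot Ax_t^\mu).$$
The terms of $\Delta^\mu-\Delta$ are orthogonal, and $E|\rho_t|^2|x_t^\mu-\tilde x_t|^2\le C(T^{-1}+\varrho^t)$. Hence $\Delta^\mu-\Delta\to0$ in $L^2$, uniformly for bounded $\mu$.

To obtain (A.5), approximate $\zeta_t$ by a finite combination $\phi_t$ of the $\varphi_{jt}$ and the components of $g_{jt}x_t$. Evaluate it at $x_t^\mu$ and at the residuals computed with the original parameters, which are $\mathcal E_\mu z_t+\mu T^{-1/2}\tilde R\dot Ax_t^\mu$. The change in $x_t$ contributes a martingale of variance $O(1/T)$, plus an $L^1$ remainder of order $T^{-1/2}$. The change in the residuals contributes $\mu E\phi\zeta_0+o(1)$ in $L^1$. Indeed, terms with $l\ne0$ have mean zero by symmetry, and the term $l=0$ is evaluated by integration by parts.

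Thus (A.5) and Lemma 6(b) hold. The remaining steps in the proofs of Propositions 2 and 3 use only Lemma 1, localization, (A.6), (A.7), the critical value and Lemma 6(b), so they apply unchanged. ∎

## References

Anderson, T. W. and H. Rubin (1956). Statistical inference in factor analysis. *Third Berkeley Symposium*, vol. 5.

Berger, R. L. and D. D. Boos (1994). P values maximized over a confidence set for the nuisance parameter. *JASA* 89.

Bickel, P. J. (1982). On adaptive estimation. *Annals of Statistics* 10.

Blyth, C. R. (1951). On minimax statistical decision procedures and their admissibility. *Annals of Mathematical Statistics* 22.

Chan, J. C. C., E. Eisenstat and X. Yu (2022). Large Bayesian VARs with factor stochastic volatility: Identification, order invariance and structural analysis. arXiv:2207.03988.

Chaudhuri, S. and E. Zivot (2011). A new method of projection-based inference in GMM with weakly identified nuisance parameters. *Journal of Econometrics* 164.

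Chen, A. and P. J. Bickel (2006). Efficient independent component analysis. *Annals of Statistics* 34.

Csáji, B. C., M. C. Campi and E. Weyer (2015). Sign-perturbed sums. *IEEE Transactions on Signal Processing* 63.

Drautzburg, T. and J. H. Wright (2023). Refining set-identification in VARs through independence. *Journal of Econometrics* 235.

Hoesch, L., A. Lee and G. Mesters (2024). Locally robust inference for non-Gaussian SVAR models. *Quantitative Economics* 15.

Kawanabe, M. and K.-R. Müller (2005). Estimating functions for blind separation when sources have variance dependencies. *JMLR* 6.

Lee, A. and G. Mesters (2024). Locally robust inference for non-Gaussian linear simultaneous equations models. *Journal of Econometrics* 240.

Lewis, D. J. (2021). Identifying shocks via time-varying volatility. *Review of Economic Studies* 88.

Lewis, D. J. (2022). Robust inference in models identified via heteroskedasticity. *Review of Economics and Statistics* 104.

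Lewis, D. J. (2024). Identification based on higher moments. Cemmap working paper CWP03/24.

Mesters, G. and P. Zwiernik (2024). Non-independent components analysis. *Annals of Statistics* 52.

Montiel Olea, J. L., M. Plagborg-Møller and E. Qian (2022). SVAR identification from higher moments: Has the simultaneous causality problem been solved? *AEA Papers and Proceedings* 112.

Newey, W. K. (1988). Adaptive estimation of regression models via moment restrictions. *Journal of Econometrics* 38.

Pesaran, M. H. (2006). Estimation and inference in large heterogeneous panels with a multifactor error structure. *Econometrica* 74.

Rigobon, R. (2003). Identification through heteroskedasticity. *Review of Economics and Statistics* 85.

Sentana, E. and G. Fiorentini (2001). Identification, estimation and testing of conditionally heteroskedastic factor models. *Journal of Econometrics* 102.

van der Vaart, A. W. and J. A. Wellner (1996). *Weak Convergence and Empirical Processes*. Springer.
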